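\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathcal{V}_d}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\str}{str}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\title{Orbital functions and heat kernels: the sharp comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, the hyperbolic manifolds whose orbital function is asymptotic to the heat kernel times the volume of a ball. They include the quotients of all degenerate Kleinian groups. We also give a corrected formula, valid as soon as the critical exponent exceeds half its maximal value.
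\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $n:=d-1$. A Poincar\'e group is a discrete torsion free group $\Gamma$ of orientation preserving isometries of $\HH^d$. It is called Fuchsian if $d=2$ and Kleinian if $d=3$. Its \textbf{orbital function} and its critical exponent are
$$N_\Gamma(x,y,\rho):=\sharp\{\gamma\in\Gamma,\ d(x,\gamma y)\le\rho\},\qquad \delta_\Gamma:=\limsup_{\rho\to\infty}\frac{\ln N_\Gamma(x,y,\rho)}{\rho}.$$
We write $p_\Gamma$ for the heat kernel of $M_\Gamma:=\HH^d/\Gamma$ and $\VV(\rho)$ for the volume of a ball of radius $\rho$ in $\HH^d$.

After the work of Delsarte, Huber, Selberg and Patterson on lattices, the asymptotics of $N_\Gamma$ were studied by Lax and Phillips \cite{LP} for geometrically finite groups. Roblin \cite{Ro} found them whenever the Bowen--Margulis--Sullivan measure is finite. When this measure is infinite, most results use a special structure, such as an Abelian covering \cite{Ep,OP} or, in variable curvature, a Schottky decomposition \cite{Vi}. Boulanger \cite{B1,B2} proposed instead to compare $N_\Gamma$ with $p_\Gamma$. The main theorem of \cite{B2} states that if $d=3$ and $p_\Gamma(x,y,t)\ge t^{-\alpha}$ for large $t$, then
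$$N_\Gamma(x,x,\rho)\sim p_\Gamma(x,x,\rho/2)\,\mathcal V_3(\rho).$$
We remove the restrictions on the dimension and on the base points, we replace the polynomial bound by a necessary and sufficient condition, and we obtain an error term.

\begin{theorem}[main theorem]\label{main}
For a Poincar\'e group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item For some $x,y$ we have $\ln p_\Gamma(x,y,t)=o(\sqrt t)$ as $t\to\infty$.
\item For all $x,y$ we have $N_\Gamma(x,y,\rho)\sim p_\Gamma(x,y,\rho/n)\,\VV(\rho)$ as $\rho\to\infty$.
\item This asymptotic holds for one pair $x,y$.
\end{enumerate}
In this case, with $\ell(\rho):=1+|\ln p_\Gamma(x,y,\rho/n)|$,
$$N_\Gamma(x,y,\rho)=p_\Gamma\Big(x,y,\frac\rho n\Big)\,\VV(\rho)\,\Big(1+O\Big(\frac{\ell(\rho)^2}{\rho}\Big)\Big).$$
\end{theorem}

Both sides of the threshold occur among amenable covers. Let $M_\Gamma$ be a regular cover of a closed manifold. Up to multiplicative constants in value and in time, $p_\Gamma$ decays like the return probability of the deck group \cite{PS1}. So (2) holds for all polycyclic deck groups, where this probability is at least $\exp(-Ct^{1/3})$ \cite{Al}. For the deck group $(\ZZ/2)\wr\ZZ^m$ it is of order $\exp(-t^{m/(m+2)})$ \cite{PS2}, so (2) holds for $m=1$ and fails for $m\ge2$.

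Beyond the threshold the heat kernel still gives the asymptotic, but it must be read at other times. With $\mathrm B$ the beta function, set
$$W(\rho,t):=\exp\frac{(\rho-nt)^2}{4t},\qquad \kappa_\Gamma:=\frac{\mathrm B(\delta_\Gamma-\frac n2,\frac n2+1)}{\mathrm B(\frac n2,\frac n2+1)}.$$

\begin{theorem}[general comparison]\label{general}
Let $\Gamma$ be any Poincar\'e group with $\delta_\Gamma>n/2$.
\begin{enumerate}
\item There is $E\subset[1,\infty)$ with $\int_E d\rho/\rho<\infty$ such that for all $x,y$, as $\rho\to\infty$ outside $E$,
$$N_\Gamma(x,y,\rho)\sim\kappa_\Gamma\,\VV(\rho)\,\inf_{t\ge1}\,p_\Gamma(x,y,t)\,W(\rho,t).$$
\item For all $x,y$, as $\rho\to\infty$ without exception,
$$N_\Gamma(x,y,\rho)\sim\kappa_\Gamma\,\VV(\rho)\,\frac{\rho}{2i\sqrt\pi}\int_{1+i\RR}p_\Gamma(x,y,t)\,W(\rho,t)\,\frac{dt}{t^{3/2}}.$$
\end{enumerate}
\end{theorem}

Neither the condition on $\delta_\Gamma$ nor the set $E$ can be dropped.

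\begin{proposition}\label{examples}
\begin{enumerate}
\item For every $d$ there are a Poincar\'e group with $\delta_\Gamma=n/2$ and points $x,y$ such that $N_\Gamma(x,y,\cdot)$ is not asymptotic to any continuous function.
\item There is a Fuchsian group with $\delta_\Gamma=1$ for which the first item of Theorem \ref{general} is false with $E=\emptyset$.
\end{enumerate}
\end{proposition}

The motivation of \cite{B2} was the class of \textbf{degenerate Kleinian groups}, those which are finitely generated and geometrically infinite. They are treated there when $M_\Gamma$ has positive injectivity radius, and the removal of this assumption is left open. The next theorem allows cusps, arbitrarily short geodesics and compressible ends.

\begin{theorem}\label{degenerate}
Let $\Gamma$ be any degenerate Kleinian group. For all $x,y$,
$$N_\Gamma(x,y,\rho)=p_\Gamma\Big(x,y,\frac\rho2\Big)\,\mathcal V_3(\rho)\Big(1+O\Big(\frac{\ln^2\rho}{\rho}\Big)\Big).$$
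Moreover there are $\alpha,C>0$ such that $\rho^{-\alpha}e^{2\rho}\le N_\Gamma(x,y,\rho)\le C\rho^{-1/2}e^{2\rho}$ for large $\rho$.
\end{theorem}

The exponent $1/2$ is attained \cite{B2}. We do not determine the best $\alpha$.

\medskip
\textbf{About the notation.} We identify functions on $M_\Gamma$ with their lifts, and we fix a base point $o$. Positive constants $c,C$ may change from line to line and may depend on $\Gamma$ and on the fixed points $o,x,y$. We write $f\asymp g$ for $cg\le f\le Cg$.

\section{First definitions and overview of the argument}

Let $\Delta\ge0$ be the Laplace operator of $M_\Gamma$, let $\Pi_\lambda$ be its spectral resolution and $\lambda_0$ the bottom of its spectrum. The Elstrodt--Patterson--Sullivan formula \cite{Su} reads
\begin{equation}\label{eps}
\lambda_0=\delta_\Gamma(n-\delta_\Gamma)\ \text{ if }\delta_\Gamma\ge n/2,\qquad\lambda_0=n^2/4\ \text{ otherwise.}
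\end{equation}
The \textbf{spectral measures} $d\mu_{x,y}(\lambda):=e^{2\lambda}\,d\langle\Pi_\lambda\, p_\Gamma(x,\cdot,1),p_\Gamma(y,\cdot,1)\rangle$ satisfy
\begin{equation}\label{laplace}
p_\Gamma(x,y,t)=\int e^{-\lambda t}\,d\mu_{x,y}(\lambda),
\end{equation}
and this formula defines $p_\Gamma$ for $\Re t>0$. Given $x,y$, we put $\mu:=\mu_{x,x}+\mu_{y,y}$. This measure is positive, and $|\mu_{x,y}|\le\mu$ by Cauchy--Schwarz.

For $\lambda\le n^2/4$ let $s=s(\lambda)\in[0,n/2]$ solve $s(n-s)=\lambda$. When $\delta_\Gamma>n/2$ we fix $\lambda_1\in(\lambda_0,n^2/4)$ and set $s_0:=s(\lambda_0)=n-\delta_\Gamma$, $s_1:=s(\lambda_1)$ and
$$\kappa(s):=\frac{\mathrm B(\frac n2-s,\frac n2+1)}{\mathrm B(\frac n2,\frac n2+1)},\quad Q(\rho):=\int_{[0,\lambda_1]}e^{-s\rho}d\mu_{x,y},\quad q(\rho):=\int_{[0,\lambda_1]}e^{-s\rho}d\mu.$$

\begin{proposition}[spectral proposition]\label{spectral}
If $\delta_\Gamma>n/2$, there is $\eta>0$ such that for all $x,y$, as $\rho\to\infty$,
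$$\frac{N_\Gamma(x,y,\rho)}{\VV(\rho)}=\big(1+O(e^{-\eta\rho})\big)\int_{[0,\lambda_1]}\kappa(s)e^{-s\rho}\,d\mu_{x,y}\ \asymp\ q(\rho).$$
\end{proposition}

This is the formula of Selberg and Lax--Phillips with an integral in place of the sum over small eigenvalues, and we claim no novelty for the method. The spectral decomposition is also used to bound orbital functions of general groups in the preprint \cite{BM}, which we could not consult in full. What matters for us is the comparison with $q$: it says that the signed measure $\mu_{x,y}$ causes no serious cancellation.

The threshold of Theorem \ref{main} comes from the identity
\begin{equation}\label{identity}
e^{-\lambda\rho/n}=e^{-s\rho}\,e^{s^2\rho/n}.
\end{equation}
The two kernels should agree exactly when the relevant values of $s$ are $o(\rho^{-1/2})$. For Theorem \ref{general} we only need these values to lie in \emph{some} window of width $o(\rho^{-1/2})$. Convexity forces this outside a set of finite logarithmic measure, as in the Wiman--Valiron theory of entire functions.

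Section \ref{secheat} collects facts on heat kernels. Section \ref{secmain} deduces Theorems \ref{main} and \ref{general} from the spectral proposition, which is proved in Section \ref{secspec}. Section \ref{secdeg} proves Theorem \ref{degenerate}, and the appendix proves Proposition \ref{examples}.

\section{Heat operators and their kernels}\label{secheat}

By \eqref{laplace}, $t\mapsto p_\Gamma(x,x,t)$ is non increasing and log-convex. The following comparison is standard, see \cite{Da} for related statements.

\begin{lemma}\label{harnack}
For all $z\in M_\Gamma$ and $t\ge1$ we have $p_\Gamma(z,z,t)\le C^{1+d(o,z)}p_\Gamma(o,o,t)$. Moreover $p_\Gamma(x,y,t)\asymp p_\Gamma(o,o,t)$, uniformly for $t\ge1$ and $x,y$ in a compact set.
\end{lemma}

\textbf{Proof.} By the parabolic Harnack inequality \cite{LY}, a positive solution of the heat equation on $\HH^d$ satisfies $u(z,t)\le C^ku(z',t+k)$ for $t\ge1$ and any integer $k\ge d(z,z')$. Applying it in both variables and using monotonicity gives the first claim. The upper bound in the second follows from $p_\Gamma(x,y,t)^2\le p_\Gamma(x,x,t)p_\Gamma(y,y,t)$. For the lower bound take $k\ge d(x,y)$. If $t\ge k+1$, then
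$$p_\Gamma(x,x,t)\le p_\Gamma(x,x,t-k)\le C^kp_\Gamma(x,y,t).$$
The remaining times are handled by continuity and positivity. \fin

The bottom of the support of $\mu_{x,x}$ equals $-\lim t^{-1}\ln p_\Gamma(x,x,t)$, so it does not depend on $x$. It is $\lambda_0$, because the functions $p_\Gamma(x,\cdot,1)$ span a dense subspace of $L^2(M_\Gamma)$. Hence $p_\Gamma(x,y,t)=e^{-\lambda_0t+o(t)}$. If $\delta_\Gamma>n/2$, we also get
\begin{equation}\label{rates}
q(\rho)=e^{-s_0\rho+o(\rho)},\qquad\int_{(\lambda_1,\infty)}e^{-\lambda t}d\mu=O(e^{-\lambda_1t}),
\end{equation}
and the probability measures $e^{-s\rho}\mu/q(\rho)$ on $[0,\lambda_1]$ converge to the Dirac mass at $\lambda_0$.

\section{Proof of Theorems \ref{main} and \ref{general}: reduction to the spectral proposition}\label{secmain}

Suppose that $\delta_\Gamma>n/2$. By the last remark, $\int_{[0,\lambda_1]} f(s)e^{-s\rho}d\mu_{x,y}=f(s_0)Q(\rho)+o(q(\rho))$ for every continuous $f$. So Proposition \ref{spectral} gives
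\begin{equation}\label{NQ}
N_\Gamma(x,y,\rho)\sim\kappa_\Gamma\,\VV(\rho)\,Q(\rho),\qquad Q(\rho)\asymp q(\rho),
\end{equation}
and, taking $f(s)=e^{-sa}$ with $a\in\RR$,
\begin{equation}\label{ratio}
N_\Gamma(x,y,\rho+a)\sim e^{\delta_\Gamma a}N_\Gamma(x,y,\rho).
\end{equation}

\subsection{Proof of Theorem \ref{main}} It is clear that (2) implies (3).

\medskip
\textbf{Proof of ((1) $\Rightarrow$ (2)), with the error term.} By Lemma \ref{harnack}, (1) holds for all pairs. It forces $\lambda_0=0$, hence $\delta_\Gamma=n$. Put $t=\rho/n$ and $\ell=\ell(\rho)$. Since $\kappa(0)=1$ and $s\le2\lambda/n$, identity \eqref{identity} gives, on $[0,\lambda_1]$,
$$|\kappa(s)e^{-s\rho}-e^{-\lambda t}|\le C(s+s^2t)e^{-\lambda t}\le\frac Ct\big(\lambda t+(\lambda t)^2\big)e^{-\lambda t}.$$
We integrate this against $\mu$. The region $\lambda t\le2\ell$ contributes at most $C\ell^2p_\Gamma(x,y,t)/t$, by Lemma \ref{harnack}. On the region $\lambda t>2\ell$ the right side is at most
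$$Ce^{-\lambda t/2}/t\le Ce^{-\ell}/t\le Cp_\Gamma(x,y,t)/t,$$
and $\mu([0,\lambda_1])$ is finite. By \eqref{rates}, the part $\lambda>\lambda_1$ of \eqref{laplace} is also $O(p_\Gamma(x,y,t)/t)$. Proposition \ref{spectral} now gives the relative error $O(\ell^2/\rho)$, which tends to $0$ by (1). \fin

\textbf{Proof of ((3) $\Rightarrow$ (1)).} Comparing exponential rates gives $\delta_\Gamma=n-\lambda_0/n$. By \eqref{eps} this is possible only if $\delta_\Gamma=n$. Thus $s_0=0$, and \eqref{NQ} turns (3) into
\begin{equation}\label{hyp}
p_\Gamma(x,y,\rho/n)\sim Q(\rho).
\end{equation}
Consider the measures $e^{-s\rho}\mu/q(\rho)$ and $e^{-s\rho}\mu_{x,y}/q(\rho)$ on $[0,\lambda_1]$. Let $m_\rho$ and $m'_\rho$ be their images under $\lambda\mapsto\sigma:=s\sqrt\rho$. Then $m_\rho$ is a probability measure and $|m'_\rho|\le m_\rho$. By \eqref{identity}, \eqref{hyp} and Lemma \ref{harnack},
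\begin{equation}\label{tight}
\int e^{\sigma^2/n}\,dm_\rho\le C.
\end{equation}
Take any sequence $\rho\to\infty$ along which $m_\rho$ and $m'_\rho$ have weak limits $m$ and $m'$. For $u\in\RR$ put $\rho_u:=\rho+u\sqrt\rho$. By \eqref{tight},
$$\frac{q(\rho_u)}{q(\rho)}\to\int e^{-u\sigma}dm,\qquad\frac{Q(\rho_u)}{q(\rho)}\to\int e^{-u\sigma}dm'.$$
For $u>0$, \eqref{identity} and \eqref{rates} also give
$$\frac{p_\Gamma(x,y,\rho_u/n)}{q(\rho)}=\int\exp\Big(\frac{\sigma^2}n-u\sigma+\frac{u\sigma^2}{n\sqrt\rho}\Big)dm'_\rho+o(1)\to\int e^{\sigma^2/n-u\sigma}dm'.$$
Indeed $\sigma\le n\sqrt\rho/2$ on the support, so the integrand is at most $e^{\sigma^2/n}e^{-u\sigma/2}$, which is uniformly integrable by \eqref{tight}.

By \eqref{hyp}, the finite signed measure $(e^{\sigma^2/n}-1)m'$ has zero Laplace transform. So $m'$ is carried by $\{0\}$. Since $q\le CQ$, the integral $\int e^{-u\sigma}dm$ is then bounded independently of $u\in\RR$. Letting $u\to-\infty$ shows that $m$ is the Dirac mass at $0$. This holds for every limit point, so \eqref{tight} gives
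$$-\sqrt\rho\;q'(\rho)/q(\rho)=\int\sigma\,dm_\rho\to0 .$$
Integrating, $\ln q(\rho)=o(\sqrt\rho)$. As $p_\Gamma(x,y,\rho/n)\asymp q(\rho)$, this is (1). \fin

\subsection{Proof of Theorem \ref{general}} Write $a:=\sqrt{n^2/4-\lambda}=n/2-s$, and note that $\ln W(\rho,t)=\rho^2/4t-n\rho/2+n^2t/4$.

\medskip
\textbf{Proof of the second item.} The Laplace transform of $u\mapsto2\sinh(\rho\sqrt u)$ on $u>0$ is $\rho\sqrt\pi\,t^{-3/2}e^{\rho^2/4t}$, as one checks on power series. It is integrable on $1+i\RR$. By Fubini's theorem and Laplace inversion at $u=n^2/4-\lambda$,
$$\frac{\rho}{2i\sqrt\pi}\int_{1+i\RR}p_\Gamma(x,y,t)W(\rho,t)\frac{dt}{t^{3/2}}=\int_{[0,n^2/4)}2e^{-n\rho/2}\sinh(a\rho)\,d\mu_{x,y}.$$
The right side is $Q(\rho)+O(e^{-s_1\rho})$. We conclude with \eqref{rates} and \eqref{NQ}. \fin

\textbf{Proof of the first item.} \emph{Step 1: the exceptional set.} The function $g(t):=\ln p_\Gamma(o,o,t)$ is convex and $\bar\lambda(t):=-g'(t)$ decreases to $\lambda_0$. Fix $t_0\ge1$ with $\bar\lambda(t_0)<\lambda_1$. For $t\ge t_0$ put
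$$\bar a(t):=\sqrt{n^2/4-\bar\lambda(t)},\qquad\rho(t):=2t\,\bar a(t).$$
The function $\bar a$ is positive, bounded and non decreasing, so $t\mapsto\rho(t)$ is a diffeomorphism onto a half line.

Let $\omega_k(t):=\sqrt t\,\big(g'(t+k\sqrt t)-g'(t-k\sqrt t)\big)$. Since $\int_1^\infty g''<\infty$, Fubini's theorem gives $\int^\infty\omega_k(t)\,dt/t<\infty$. Choose $t_k\ge t_0$ such that $\{t\ge t_k,\ \omega_k(t)>1/k\}$ has measure at most $2^{-k}$ for $dt/t$. Let $E_0$ be the union of these sets and $E:=\rho(E_0)$. Since $d\rho/\rho=dt/t+d\ln\bar a$, we have $\int_Ed\rho/\rho<\infty$.

From now on $t\to\infty$ outside $E_0$, and $\rho,\bar\lambda,\bar a$ are evaluated at $t$. As $\omega_k$ increases with $k$, each $\omega_k(t)$ tends to $0$. So for every $u\in\RR$,
\begin{equation}\label{flat}
p_\Gamma(o,o,t+u\sqrt t)\sim e^{-u\sqrt t\,\bar\lambda}\,p_\Gamma(o,o,t).
\end{equation}

\emph{Step 2: concentration.} Let $\xi:=\sqrt t(\lambda-\bar\lambda)$ and $m_t:=e^{-\lambda t}\mu/p_\Gamma(o,o,t)$. By \eqref{flat} and Lemma \ref{harnack}, $\limsup\int e^{-u\xi}dm_t\le C$, where $C$ does not depend on $u\in\RR$. For $\theta>0$ and $u>A>0$ it follows that
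$$\limsup\int_{|\xi|>\theta}e^{A|\xi|}dm_t\le2Ce^{-(u-A)\theta}.$$
Letting $u\to\infty$ and then $\theta\to0$, we get
\begin{equation}\label{conc}
\int\big(e^{A|\xi|}-1\big)\,dm_t\to0\quad\text{for every }A>0.
\end{equation}
Since $\rho=2t\bar a$, we have $e^{-s\rho}=W(\rho,t)\,e^{-\lambda t}e^{-t(a-\bar a)^2}$. For $\lambda\le\lambda_1$ the last factor is $1+O(\xi^2)$, and for $\lambda>\lambda_1$ we have $\xi\ge c$. Hence \eqref{conc} and Lemma \ref{harnack} give
\begin{equation}\label{QW}
Q(\rho)\sim p_\Gamma(x,y,t)\,W(\rho,t).
\end{equation}

\emph{Step 3: the infimum.} Put $\Phi_{x,y}(\tau):=p_\Gamma(x,y,\tau)W(\rho,\tau)$. The function $\ln\Phi_{o,o}$ is convex and its derivative vanishes at $t$. Its second derivative is at least $\rho^2/2\tau^3$, which is at least $c/t$ for $\tau\le2t$. So if $\tau\ge1$ and $|\tau-t|\ge A\sqrt t$, Lemma \ref{harnack} gives $\Phi_{x,y}(\tau)\ge ce^{cA^2}\Phi_{x,y}(t)$. Fix $A$ such that $ce^{cA^2}\ge1$.

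For $|\tau-t|\le A\sqrt t$, \eqref{conc} shows that $p_\Gamma(x,y,\tau)\sim e^{-(\tau-t)\bar\lambda}p_\Gamma(x,y,t)$ uniformly, and likewise for the pair $(o,o)$. In this range, therefore,
$$\Phi_{x,y}(\tau)/\Phi_{x,y}(t)\sim\Phi_{o,o}(\tau)/\Phi_{o,o}(t)\ge1.$$
Thus $\inf_{\tau\ge1}\Phi_{x,y}(\tau)\sim\Phi_{x,y}(t)$, and we conclude with \eqref{QW} and \eqref{NQ}. \fin

\section{Proof of the spectral proposition}\label{secspec}

\subsection{Step 1: the Selberg transform} The orbital operator $\OO^\rho$ averages a function over balls of radius $\rho$ in $\HH^d$. Its kernel on $M_\Gamma$ is $N_\Gamma(\cdot,\cdot,\rho)/\VV(\rho)$. By Delsarte's formula it multiplies solutions of $\Delta f=\lambda f$ by a number $\nu_\rho(\lambda)$.

We recall why $\OO^\rho=\nu_\rho(\Delta)$ on $L^2(M_\Gamma)$. The spherical means $\mathcal S^r$ are contractions of $L^2$, and $\VV'(r)\,\partial_r\mathcal S^rf=-\int_0^r\VV'(u)\,\mathcal S^u\Delta f\,du$ for smooth $f$. Iterating gives $\mathcal S^rf=\sum_jb_j(r)\Delta^jf$ with universal coefficients $|b_j(r)|\le r^{2j}/(2j)!$. This is valid both for eigenfunctions and for $L^2$ functions of bounded spectral support, and the latter are dense.

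Averaging a power of the height in the upper half space gives (see \cite[Section 5]{B2})
\begin{equation}\label{selberg}
\VV(\rho)\,\nu_\rho(\lambda)=c_n\int_{-\rho}^\rho\cosh(ar)\,(2\cosh\rho-2\cosh r)^{n/2}\,dr,\qquad a^2=\frac{n^2}4-\lambda,
\end{equation}
where $c_n$ is the volume of the unit ball of $\RR^n$. For $\lambda\le\lambda_1$ replace $\cosh(ar)$ by $e^{-ar}$ and put $u=r+\rho$. The right side becomes
$$c_ne^{(n-s)\rho}\int_0^{2\rho}e^{-au}(1-e^{-u})^{n/2}(1-e^{u-2\rho})^{n/2}\,du.$$
Here $a\ge n/2-s_1>0$. Splitting at $u=\rho$ shows that the integral is $\mathrm B(a,\frac n2+1)+O(e^{-\eta_1\rho})$ for some $\eta_1>0$. Since $\nu_\rho(0)=1$, we get uniformly on $[0,\lambda_1]$
\begin{equation}\label{low}
\nu_\rho(\lambda)=\kappa(s)e^{-s\rho}\big(1+O(e^{-\eta_1\rho})\big).
\end{equation}
Formula \eqref{selberg} also shows that, for $\epsilon\le 1$,
\begin{equation}\label{high}
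|\nu_\rho(\lambda)|\le\nu_\rho(\lambda_1)\le Ce^{-s_1\rho}\ \ (\lambda\ge\lambda_1),\qquad\nu_\epsilon(\lambda)=1+O(\epsilon^2)\ \ (\lambda\le\lambda_1).
\end{equation}

\subsection{Step 2: from operators to kernels} We smooth as in \cite{EM,B2}. For small $\epsilon$ let $k_x:=\mathbf 1_{B(x,\epsilon)}/\VV(\epsilon)$ and $I(r):=\langle\OO^rk_x,k_y\rangle$. The triangle inequality gives
\begin{equation}\label{sandwich}
\VV(\rho-2\epsilon)\,I(\rho-2\epsilon)\le N_\Gamma(x,y,\rho)\le\VV(\rho+2\epsilon)\,I(\rho+2\epsilon).
\end{equation}
The kernel of $\OO^\epsilon e^{-\Delta}$ is symmetric, so $e^{-\Delta}k_x=\nu_\epsilon(\Delta)\,p_\Gamma(x,\cdot,1)$. Consequently
$$I(r)=\int\nu_r\,\nu_\epsilon^2\,d\mu_{x,y},\qquad\int\nu_\epsilon^2\,d\mu=\|k_x\|^2+\|k_y\|^2\le C\epsilon^{-d}.$$
Inserting \eqref{low} and \eqref{high} in \eqref{sandwich}, we obtain
$$\frac{N_\Gamma(x,y,\rho)}{\VV(\rho)}=\int_{[0,\lambda_1]}\kappa(s)e^{-s\rho}d\mu_{x,y}+O\big((\epsilon+e^{-\eta_1\rho})q(\rho)+\epsilon^{-d}e^{-s_1\rho}\big).$$
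Take $\epsilon=e^{-(s_1-s_0)\rho/(d+2)}$. By \eqref{rates} the error is $O(e^{-\eta\rho}q(\rho))$ for some $\eta>0$.

It remains to bound the left side from below by $cq(\rho)$. Adding the above formula for the pairs $(x,x)$ and $(y,y)$ gives $N_\Gamma(x,x,\rho)+N_\Gamma(y,y,\rho)\asymp\VV(\rho)q(\rho)$. Both terms on the left are at most $N_\Gamma(x,y,\rho+d(x,y))$. Since $q$ is non increasing, the lower bound follows. \fin

\section{Degenerate Kleinian groups}\label{secdeg}

Let $\Gamma$ be degenerate and $M:=M_\Gamma$. By Theorem \ref{main} and Lemma \ref{harnack}, Theorem \ref{degenerate} reduces to the following statement.

\begin{proposition}\label{poly}
For large $t$ we have $t^{-C}\le p_\Gamma(o,o,t)\le Ct^{-1/2}$.
\end{proposition}

We first show that the thick part of a degenerate end grows polynomially. For incompressible ends this is the volume growth theorem of Brock, Canary and Minsky \cite{BCM}. We give a direct proof for all ends, with a worse exponent, modelled on Canary's interpolation of surfaces \cite{C2}.

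\subsection{The graph of a degenerate end} Fix $\epsilon\in(0,1)$ small enough for the Margulis lemma. Let $M_\epsilon$ be the set where the injectivity radius is at least $\epsilon$. Its complement consists of round tubes and horoball cusps with disjoint closures. We call $h(x):=d(x,M_\epsilon)$ the \textbf{depth} of $x$. Fix $\epsilon'$ so small that the set $T$ where the injectivity radius is less than $\epsilon'$ lies in $\{h>12\}$. Let $P$ be the union of the cusps of $T$. We use geometric tameness in the following form.

\begin{theorem}[\cite{Ag,CG,Bon,C1}, see also \cite{C2}]\label{tame}
There are a surface $S$ of finite type and a closed set $U\cong S\times[0,\infty)$ in $M$, with frontier $\partial U=S\times\{0\}$, with the following properties.
\begin{enumerate}
\item We have $U\setminus P=\bar S\times[0,\infty)$ for a compact core $\bar S$ of $S$. The set $U\cap P$ consists of the geodesic rays entering $P$ orthogonally from $\partial\bar S\times[0,\infty)$.
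\item There are finite area hyperbolic metrics $\sigma_i$ on $S$ and $1$-Lipschitz maps $f_i:(S,\sigma_i)\to U$ whose images leave every compact set. Each $f_i$ is homotopic in $U$ to the inclusion $f_0$ of $S\times\{0\}$, by a homotopy keeping a neighbourhood of the punctures in $P$.
\end{enumerate}
\end{theorem}

The references provide simplicial hyperbolic surfaces. By the Ahlfors--Schwarz lemma these are $1$-Lipschitz for the hyperbolic metric in their conformal class. Note that $h$ is proper on $\partial U$.

Let $\cN$ be a maximal $\epsilon$-separated subset of $M_\epsilon$ containing a point outside $U$. Joining points at distance at most $10$ makes it a graph of bounded degree. The balls $B_v:=B(v,\epsilon/2)$, $v\in\cN$, are embedded and disjoint. Write $u_v$ for the mean of a function $u$ on $B_v$. The Poincar\'e inequality on balls of radius $11$ in $\HH^3$ gives, for $j=1,2$,
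\begin{equation}\label{poincare}
\sum_{v\sim v'}|u_v-u_{v'}|^j+\sum_v\int_{B_v}|u-u_v|^j\le C\int_{\{h<12\}}|\nabla u|^j .
\end{equation}
For $j=1$ this includes functions of bounded variation. For $x\in M$ choose, measurably, $\hat x\in\cN$ within $\epsilon$ of a point of $M_\epsilon$ nearest to $x$.

\begin{lemma}\label{lipschitz}
If $d(x,y)\le1$ and $h(x)\le H$, the graph distance from $\hat x$ to $\hat y$ is at most $Ce^H$.
\end{lemma}

\textbf{Proof.} If $h(x)\le3$, then $d(\hat x,\hat y)\le10$. Otherwise the segment $[x,y]$ lies in one tube or cusp. In a cusp, or at distance at least $1$ from the core of a tube, the radial projection to the boundary multiplies its length by at most $Ce^H$. If the segment comes closer to the core, the tube has radius at most $H+2$ and its boundary has intrinsic diameter at most $Ce^H$. Finally, a path of length $L$ in $M_\epsilon$ is shadowed by at most $L+1$ edges. \fin

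In particular $\cN$ is connected. Let $\cG$ be the graph obtained by collapsing $\cN\setminus U$ to one vertex $*$. It has bounded degree because $h$ is proper on $\partial U$. It is infinite, because a ray going to infinity in $U\setminus P$ cannot stay in one tube, and so returns to bounded depth arbitrarily far out.

\subsection{Polynomial growth}

\begin{lemma}\label{sweep}
There are a compact set $K_0$ and a constant $C$ with the following property. For every compact $K\subset U\setminus(K_0\cup\overline T)$ there are sets $\emptyset=A_0,A_1,\dots,A_m\subset M$ such that $A_m$ contains almost all of $K$, each $A_j$ has perimeter at most $C$ in $M\setminus\overline T$, and $\vol(A_j\triangle A_{j-1})\le C$.
\end{lemma}

\textbf{Proof.} We use singular chains modulo $2$. The straightening map $\str$ and its geodesic chain homotopy to the identity preserve chains in $T$, since the components of the lift of $T$ are convex.

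For large $i$, the map $f_i$ sends the $\epsilon'$-thin part of $\sigma_i$ into $T$. Indeed the image $x$ of a thin point lies on a loop of length less than $2\epsilon'$ which is essential in $U$. If $x\notin T$, the embedded ball $B(x,\epsilon')$ contains this loop and so meets $\partial U$. This confines $x$ to a fixed compact set.

Remove from $(S,\sigma_i)$ very small horoball neighbourhoods of the punctures. The remaining surface $S_i$ has a triangulation with at most $k$ triangles, each of which has bounded intrinsic diameter or lies in the $\epsilon'$-thin part. Here $k$ does not depend on $i$: triangulate the $\epsilon'/2$-thick part by small triangles and extend across the remaining annuli.

Fix a compact core $\Sigma$ of $S$ with $f_0(\overline{S\setminus\Sigma})\subset P$, and identify it with $S_i$ by stretching collars. We obtain maps of pairs $g_i:(\Sigma,\partial\Sigma)\to(U,U\cap P)$ homotopic to $g_0:=f_0|_\Sigma$. Our triangulations have finitely many combinatorial types. So the fundamental cycle of the $i$-th one is $\psi_*z$, where $\psi$ is a homeomorphism of $\Sigma$ and $z$ belongs to a fixed finite set of relative cycles.

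Fix homeomorphisms representing a finite symmetric generating set of the extended mapping class group of $\Sigma$. For each generator $\phi$ and each $z$, fix a $3$-chain with boundary $\phi_*z+z$ modulo $\partial\Sigma$. Write $\psi$, up to isotopy, as a product $\phi_1\cdots\phi_{m-1}$ of generators, and put
$$z_j:=(g_0\phi_1\cdots\phi_j)_*z\quad(0\le j<m),\qquad z_m:=(g_i\psi)_*z .$$
Modulo chains in $P$ we have $z_j+z_{j-1}=\partial c_j$, where $c_j$ is a chain in $U$ with boundedly many simplices. For $j<m$ it is the image of one of the fixed chains, and for $j=m$ it is the prism of a homotopy.

Let $A_j$ be the set of points covered an odd number of times by $\str(c_1+\dots+c_j)$. Outside $\overline T$, its perimeter is at most the area of the triangles of $\str z_0$ and $\str z_j$, hence at most $2k\pi$. Straight tetrahedra have bounded volume, so $\vol(A_j\triangle A_{j-1})\le C$.

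It remains to show that $A_m$ covers $K$ for large $i$. Let $K_0$ be a compact set containing $g_0(\Sigma)$ and the homotopies from the finitely many cycles $g_{0*}z$ to their straightenings. The chain $c:=c_1+\dots+c_m$ has local degree $0$ outside $U$. For large $i$, the vertical segment from any point of $K$ down to $\partial U$ avoids $P$ and $f_i(S)$. Prolonged slightly, it crosses $g_0(\Sigma)$ once and leaves $U$. So $c$ has local degree $1$ on $K$. The homotopy from $\partial c$ to $\str\partial c$ stays in the union of $K_0$, $T$ and a bounded neighbourhood of $f_i(S)$. It avoids $K$ for large $i$, so $\str c$ has local degree $1$ on $K$ as well. \fin

\begin{lemma}\label{growth}
There is an integer $w$ such that every ball of radius $r$ in $\cG$ has at most $(2r+1)^w$ vertices.
\end{lemma}

\textbf{Proof.} Let $Z$ be a ball. For $F\subset Z$, let $b(F)$ be the number of edges from $F$ to $Z\setminus F$. Apart from a fixed finite set, the vertices of $\cG$ satisfy $\overline B_v\subset U\setminus(K_0\cup\overline T)$. Apply Lemma \ref{sweep} to the union of these balls over $v\in Z$, and let $F_j$ be the set of $v\in Z\setminus\{*\}$ such that $A_j$ fills more than half of $B_v$.

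By \eqref{poincare} for $u=\mathbf 1_{A_j}$, boundedly many vertices have $u_v\in[\frac14,\frac34]$, and boundedly many edges have $|u_v-u_{v'}|\ge\frac12$. So $b(F_j)$ is bounded. Any other vertex of $F_j\triangle F_{j-1}$ has a quarter of its ball in $A_j\triangle A_{j-1}$, so $\sharp(F_j\triangle F_{j-1})$ is bounded. So is $\sharp(Z\setminus F_m)$. Changing one vertex at a time and renumbering, we get a sequence
$$\emptyset=F_0,\dots,F_m=Z,\qquad\sharp(F_j\setminus F_{j-1})\le1,\qquad b(F_j)\le w,$$
with $w$ independent of $Z$.

We make it monotone by the argument of Bienstock and Seymour \cite{BS}. Among such sequences of length $m$, minimise $\sum b(F_j)$ and then $\sum\sharp F_j$. Suppose $F_{j-1}\not\subset F_j$. We have $b(F_{j-1}\cup F_j)\ge b(F_j)$, since otherwise the union could replace $F_j$. Submodularity of $b$ gives $b(F_{j-1}\cap F_j)\le b(F_{j-1})$. Replacing $F_{j-1}$ by the intersection contradicts minimality. So $Z$ can be ordered so that at most $w$ edges leave each initial segment.

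The ball $Z$ has a spanning tree of diameter at most $2r$. We show by induction on $w$ that any tree with this diameter bound and such an order has at most $(2r+1)^w$ vertices (compare \cite{CS}). This is clear for $w=0$. The path from the first vertex to the last leaves every proper initial segment. Deleting its edges yields at most $2r+1$ trees, each of which has the same property with $w-1$. \fin

\subsection{Proof of Proposition \ref{poly}}

\textbf{The upper bound.} Let $u:=p_\Gamma(o,\cdot,t)$ and let $v_0,v_1,\dots$ be an infinite simple path in $\cN$. By Cauchy--Schwarz and \eqref{poincare},
$$u_{v_0}^2=\sum_j\big(u_{v_j}^2-u_{v_{j+1}}^2\big)\le C\|u\|_2\|\nabla u\|_2 .$$
By \eqref{laplace}, $\|u\|_2^2\le p_\Gamma(o,o,t)$ and $\|\nabla u\|_2^2\le p_\Gamma(o,o,t)/t$. Since $u_{v_0}\asymp p_\Gamma(o,o,t)$ by Lemma \ref{harnack}, the bound follows.

\medskip
\textbf{The lower bound.} Let $X$ be the Brownian motion generated by $-\Delta$, started at some $z\in\cN$. For every Borel set $A$, Cauchy--Schwarz gives
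\begin{equation}\label{cs}
\mathbb P_z(X_t\in A)^2\le\vol(A)\,p_\Gamma(z,z,2t).
\end{equation}
Put $H:=3\ln t$ and $r:=\lceil C_1t^4\rceil$. Let $Y$ be the set of $x$ with $h(x)\le H$ and $d_\cG(\hat x,z)\le r$. We claim that if $C_1$ is large, then uniformly in $z$
\begin{equation}\label{confine}
\mathbb P_z\big(X_\tau\in Y\text{ for all }\tau\le t\big)\ge1-Ct^{-5}.
\end{equation}
Let $\varphi$ be smooth and non decreasing, with $\varphi(h)=0$ for $h\le\frac12$ and $\varphi(h)=e^{2h}$ for $h\ge1$. In a cusp, $-\Delta\varphi(h)=\varphi''-2\varphi'$. In a tube, at distance $\varrho>0$ from the core, the coefficient $2$ is replaced by $\coth\varrho+\tanh\varrho\ge2$. So $-\Delta\varphi(h)\le C$ off the cores, which $X$ almost surely avoids. By optional stopping, $X$ reaches depth $H$ before time $t$ with probability at most $Cte^{-2H}=Ct^{-5}$.

The successive durations needed by the lift of $X$ to move a distance $1$ are positive, independent and identically distributed. By Chernoff's bound, at most $Ct$ of them elapse before time $t$, except with probability $e^{-t}$. Lemma \ref{lipschitz} now gives \eqref{confine}. We distinguish two cases.

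\medskip
\emph{First case: $S$ has punctures.} Then $U\cap\partial P$ contains a flat half cylinder. Take its initial piece of length $L\ge1$, with a unit collar in $P$. This set has bounded depth and volume at least $cL$, and it lies within distance $2\ln L+C$ of $o$. So at least $cL-C$ points of $\cN\cap U$ lie within distance $2\ln L+C$ of $o$. Taking $L=C(2r+1)^w$, Lemma \ref{growth} provides one of them, $z$, with
$$d_\cG(z,*)>r,\qquad d(o,z)\le C\ln t.$$
For this $z$, the set $Y$ is covered by $(2r+1)^w$ balls of radius $H+1$, so $\vol Y\le t^C$. By \eqref{cs} and \eqref{confine}, $p_\Gamma(z,z,2t)\ge t^{-C}$. Lemma \ref{harnack} transfers this to $o$ at a polynomial cost.

\medskip
\emph{Second case: $S$ is closed.} Fix $z\in\cN$ in the interior of $U$. As $\partial U$ is compact, $\vol(Y\cap U)\le t^C$. Choose a vertex $v$ with $d_\cG(*,v)=2r$. For large $t$ the ball $\overline B_v$ is far out in $U$ and disjoint from $Y$. Let $\Omega:=(S\times(0,a))\setminus\overline B_v$, where $S\times[0,a)$ contains $\overline B_v$ and $Y\cap U$. Let $u(x)$ be the probability that $X$, started at $x$, leaves $\Omega$ elsewhere than through $\partial U$. Extend $u$ by $0$ outside $U$ and by $1$ on $\overline B_v$ and $S\times[a,\infty)$.

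Fix a smooth function $\chi$ supported in $S\times[1,\infty)$ and equal to $1$ on $S\times[2,\infty)$. The function $u$ is harmonic in $\Omega$ and $u-\chi\in H_0^1(\Omega)$. By the elliptic Harnack inequality on a fixed compact set,
$$\int|\nabla u|^2=\int\nabla u\cdot\nabla\chi=\int u\,\Delta\chi\le Cu(z).$$
A geodesic of $\cG$ from $*$ to $v$ comes from a path of $2r$ edges in $\cN$ whose origin $v'$ lies in a fixed finite set. Harnack's inequality and the maximum principle give $u_{v'}\le Cu(z)$. Hence, by \eqref{poincare},
$$1=u_v\le Cu(z)+C\sqrt{r\,u(z)},$$
so $u(z)\ge c/r\ge ct^{-4}$. A path counted by $u(z)$ leaves $\Omega$ at a point outside $Y$. If it stays in $Y$ up to time $t$, it is therefore still in $\Omega$ at that time. With \eqref{confine} we get
$$\mathbb P_z(X_t\in Y\cap U)\ge ct^{-4}-Ct^{-5},$$
and we conclude with \eqref{cs} and Lemma \ref{harnack}. \fin

\appendix
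\section{Two examples}

Let $\cF$ be a locally finite family of closed half spaces $H_i$ of $\HH^d$, at distances $d_i>0$ from $o$ and $d_{ij}>0$ from one another. The reflections $r_i$ in their walls generate a discrete group $G_\cF$, a free product of groups of order $2$. Its words of even length form a Poincar\'e group $\Gamma_\cF$.

If $\gamma=r_{i_1}\cdots r_{i_m}$ is reduced, the segment $[o,\gamma o]$ folds to a billiard path from $o$ to $o$ which hits the walls $i_1,\dots,i_m$ in turn. Hence
\begin{equation}\label{billiard}
d(o,\gamma o)\ge d_{i_1}+d_{i_1i_2}+\dots+d_{i_{m-1}i_m}+d_{i_m},\qquad d(o,\gamma o)\ge2\max_jd_{i_j}.
\end{equation}
In particular, adding half spaces at distance at least $R$ from $o$ does not change the orbit of $o$ in the open ball of radius $2R$. Both examples are increasing unions of finite families.

\medskip
\textbf{Proof of Proposition \ref{examples} (1).} For finite $\cF$, let $A_\cF$ be the symmetric matrix with entries $e^{-nd_{ij}/2}$ off the diagonal and $0$ on it. Suppose that $\|A_\cF\|<1$. This remains true if $n/2$ is slightly decreased. By \eqref{billiard} the Poincar\'e series then converges, so $G_\cF$ has critical exponent less than $n/2$.

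We enlarge such a family as follows. Choose a closed disc at infinity which avoids the closures of the half spaces of $\cF$. For large $R$, pick in it $m\asymp e^{nR}/R^2$ points at mutual angles, seen from $o$, at least $\theta:=R^{2/n}e^{-R}$. Add the half spaces at distance $R$ from $o$ centred at these points.

Two new half spaces at angle $\phi$ satisfy $\cosh d_{ij}=2\cosh^2R\,\sin^2(\phi/2)-1$. They are therefore disjoint, with matrix entry at most $Ce^{-nR}\phi^{-n}$. Summing over dyadic ranges of $\phi$, the rows of the new block have sums at most $Ce^{-nR}\theta^{-n}\ln(1/\theta)\le C/R$. An old and a new half space are at distance at least $R-C$, so the mixed block has Hilbert--Schmidt norm at most $C(me^{-nR})^{1/2}\le C/R$. For large $R$ the enlarged matrix still has norm less than $1$.

Start with one half space and iterate. At the $k$-th step take $R=R_k\ge R_{k-1}+1$ so large that the previous group has at most $m/k$ orbit points within distance $2R_k$ of $o$. This is possible because its exponent is less than $n/2$. Let $\Gamma$ be the Poincar\'e group of the union. Then $N_\Gamma(o,r_1o,\rho)$ counts words of odd length. It is at most $m/k$ for $\rho<2R_k$ and at least $m$ for $\rho=2R_k$. So it is not asymptotic to a continuous function. The size of $m$ gives $\delta_\Gamma\ge n/2$, and the jumps rule out $\delta_\Gamma>n/2$ by \eqref{ratio}. \fin

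\textbf{Proof of Proposition \ref{examples} (2).} Here $n=1$. Write $D_uf(\rho):=f(\rho+u)+f(\rho-u)-2f(\rho)$. For $x=y=o$, the infimum in Theorem \ref{general} is attained at some $t\ge\rho$, by monotonicity of the heat kernel. Use this $t$ as a competitor at $\rho\pm u$, and note that $D_u\ln W(\cdot,t)=u^2/2t$. If the first item held with $E=\emptyset$, we would get
\begin{equation}\label{semiconcave}
D_u\ln N_\Gamma(o,o,\cdot)(\rho)\le\frac{u^2}{2\rho}+o(1)\qquad(0\le u\le\rho/2,\ \rho\to\infty).
\end{equation}

Let $\cF$ be a finite family of at least three half planes. Its group is convex cocompact of infinite covolume, so its exponent $\delta$ is less than $1$. Three half planes at small mutual distances give a pair of pants with short boundary. Its $\lambda_0$ is close to $0$, so its exponent $\delta'$ is as close to $1$ as we wish. Take $\delta'>\delta$.

Let $\cF'$ be this triple, translated by $R$ along a geodesic through $o$. After a rotation of the triple, we may choose the geodesic so that its forward endpoint avoids the closures of the members of $\cF$ and its backward endpoint avoids those of the triple. Let $o'$ be the translate of $o$.

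For large $R$, a segment from $o$ or a wall of $\cF$ to a wall of $\cF'$ passes within bounded distance of $o$ and of $o'$. Let $\gamma=a_0b_1a_1\cdots b_ja_j$ be in normal form, with $a_i\in G_\cF$ and $b_i\in G_{\cF'}$. Rerouting its billiard path through $o$ and $o'$ gives
$$d(o,\gamma o)\ge\sum d(o,a_io)+\sum d(o',b_io')+2j(R-C).$$
So for fixed $\tau$, the elements with $d(o,\gamma o)\le\tau R$ have bounded $j$, and those with $j\ge1$ number at most $e^{\delta'(\tau-2)R+o(R)}$. Conversely $d(o,bo)\le d(o',bo')+2R$. Thus, as $R\to\infty$,
$$\frac1R\ln N_{\Gamma_{\cF\cup\cF'}}(o,o,\tau R)\to\max\big(\delta\tau,\ \delta'(\tau-2)\big).$$
The limit has a corner at $\tau_0:=2\delta'/(\delta'-\delta)\ge2$. Take $\rho=\tau_0R$ and $u=(\delta'-\delta)R$. The left side of \eqref{semiconcave} is then $(\delta'-\delta)^2R+o(R)$, while $u^2/2\rho\le(\delta'-\delta)^2R/4$. For large $R$ the difference exceeds $1$.

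Iterate with $\delta'\to1$, taking each $R$ so large that the values of the orbital function used at earlier steps do not change. The union gives a Fuchsian group of exponent $1$ which violates \eqref{semiconcave}. \fin

\end{document}
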